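\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{CLconj}{The cut involution conjectures}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Gb}{\overline{\Gamma}}

\title{Cut Involutions, Blow-ups and Graph Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz asked for which bipartite graphs $H$ the homomorphism density of $H$ gives rise to a norm. Conlon and Lee produced a large family of examples from finite reflection groups and conjectured that a simple symmetry condition always suffices: a connected bipartite graph should be weakly norming if it is edge-transitive under its cut involutions, and norming if it is edge-transitive under its stable involutions.

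We prove the first conjecture by showing that every graph satisfying its hypothesis comes from a finite reflection group. The second conjecture is false, a counterexample being a twelve-vertex blow-up of the hexagon. We also show that odd blow-ups are the only obstruction to it.
\end{abstract}

\section{Introduction}

Several of the norms used in combinatorics are obtained by counting copies of a fixed graph, the best-known examples being the Schatten norms, which count even cycles. Let $H$ be a bipartite graph with bipartition $A\cup B$ and let $W$ be a \emph{kernel}, that is, a bounded measurable function from $[0,1]^2$ to $\mathbb{R}$. Writing each edge as $uv$ with $u\in A$ and $v\in B$, set
\[
t_H(W)=\EE\left[\prod_{uv\in E(H)}W(x_u,x_v)\right]\qquad\text{and}\qquad \|W\|_H=|t_H(W)|^{1/e(H)},
\]
where the $x_v$ are independent and uniform in $[0,1]$. The graph $H$ is \emph{norming} if $W\mapsto\|W\|_H$ satisfies the triangle inequality and \emph{weakly norming} if $W\mapsto\||W|\|_H$ does. Lov\'asz (see~\cite{H10,L12}) asked for a description of the graphs with these properties. One reason for interest in the question is that weakly norming graphs satisfy Sidorenko's inequality, which a recent preprint~\cite{OAI} shows to fail for general bipartite graphs.

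Hatami~\cite{H10} began the systematic study of the problem and proved that hypercubes are weakly norming. Conlon and Lee~\cite{CL17} then placed the known connected examples in a single family. Given a finite reflection group $\Gamma$ and two subgroups $\Gamma_1$ and $\Gamma_2$, each generated by a subset of a fixed set of simple reflections, the associated \emph{reflection graph} has the left cosets of $\Gamma_1$ on one side, those of $\Gamma_2$ on the other and an edge $(\gamma\Gamma_1,\gamma\Gamma_2)$ for each $\gamma\in\Gamma$. They proved that every reflection graph is weakly norming.

Their proof applies the Cauchy--Schwarz inequality along certain symmetries. A \emph{cut involution} of a connected graph $H$ is an automorphism $\phi$ of order two for which there is a partition $V(H)=L\cup F\cup R$ such that $F$ is the set of fixed vertices, $\phi(L)=R$ and no edge joins $L$ to $R$. We call $L$ and $R$ the \emph{halves} and $F$ the \emph{mirror}, and we say that $\phi$ is \emph{stable} if $F$ is an independent set. The \emph{folding} onto $L$ is the homomorphism from $H$ to itself which agrees with $\phi$ on $R$ and fixes every other vertex. To conclude that $H$ is weakly norming, one needs a composition of foldings which sends all edges to a single edge, known as a \emph{percolating sequence}. For such a sequence to exist, the group generated by the cut involutions must be transitive on the edges. In~\cite[Section 6]{CL17}, it is conjectured that transitivity is all that needs to be checked.

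\begin{CLconj}
Let $H$ be a connected bipartite graph.
\begin{enumerate}
\item[(a)] If $H$ is edge-transitive under the group generated by its cut involutions, then $H$ is weakly norming.
\item[(b)] If $H$ is edge-transitive under the group generated by its stable involutions, then $H$ is norming.
\end{enumerate}
\end{CLconj}

Later work has mostly concerned necessary conditions. Sidorenko~\cite{Sid20} proved that connected weakly norming graphs are edge-transitive, while Kr\'al', Martins, Pach and Wrochna~\cite{KMPW} showed that edge-transitivity under the full automorphism group is not sufficient. Further obstructions were found by Lee and Sch\"ulke~\cite{LS21} and by Lee and Sidorenko~\cite{LSid}. On the positive side, Coregliano~\cite{Cor} developed one-sided versions of reflection graphs and percolating sequences. Our main result proves conjecture~(a) in a strong form.

\begin{theorem}\label{thm:main}
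Let $H$ be a connected bipartite graph which is edge-transitive under the group generated by its cut involutions. Then $H$ is a reflection graph and, in particular, is weakly norming.
\end{theorem}

Call two vertices \emph{twins} if they have the same neighbourhood. Every graph is a blow-up of a twin-free graph, in which each vertex is replaced by a class of twins. It is the sizes of these classes that decide conjecture~(b).

\begin{theorem}\label{thm:stable}
Let $H$ be a connected bipartite graph which is edge-transitive under the group generated by its stable involutions. Then $H$ is norming if and only if every twin class has size one or even size.
\end{theorem}

Odd twin classes do occur under this hypothesis, so conjecture~(b) is false. The next section gives an example.

Our argument has a parallel in the work of Conlon and Lee on Sidorenko's conjecture for blow-ups~\cite{CL21}. Their H\"older trick integrates out one side of the graph, so that a blow-up becomes a power of a codegree function, and compares the resulting product with a more symmetric one by H\"older's inequality. The symmetric object is then handled with reflection groups. Our proof divides in a similar way, though our averaging is over twins and yields an upper bound. This reduces both theorems to twin-free graphs, where the difficulty is that no reflection group is given. We construct one from eigenvectors of the adjacency matrix. Groups generated by separating involutions of a manifold have long been known to be Coxeter groups (see~\cite{D83}), and eigenspaces have been used to recover the geometry of a given Coxeter group from its Cayley graph~\cite{IP13}. We rely on neither result, but both are close in spirit to this step.

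Reflection graphs have percolating sequences by~\cite{CL17}, so Theorem~\ref{thm:main} also determines exactly how far the folding method reaches.

\begin{corollary}\label{cor:equiv}
For a connected bipartite graph $H$, the following are equivalent: $H$ is edge-transitive under the group generated by its cut involutions; $H$ has a percolating sequence; $H$ is a reflection graph.
\end{corollary}

As in~\cite{H10}, our kernels need not be symmetric. The positive results therefore apply in particular to symmetric kernels, and the counterexample in Section~\ref{sec:example} uses a symmetric kernel. We identify functions on finite probability spaces with step functions. We will need the following consequence of Hatami's H\"older-type characterisation of norming graphs~\cite{H10}, which is equally valid when all kernels are required to be symmetric~\cite[Chapter 14]{L12}: if $H$ is norming and $J$ is a subgraph of $H$ with at least one edge, then
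\begin{equation}\label{eq:dom}
|t_H(W)|\geq |t_J(W)|^{e(H)/e(J)}
\end{equation}
for every kernel $W$. Finally, note that the mirror of a cut involution of a connected bipartite graph is non-empty, so every cut involution preserves both $A$ and $B$.

\section{A motivating example}\label{sec:example}

Let $Q$ be obtained from the hexagon by replacing each vertex on one side with three twins. That is, $Q$ has vertices $b_1,b_2,b_3$ and three classes $A_1,A_2,A_3$ of size three, with $A_i$ complete to the two vertices $b_j$ with $j\neq i$.

\begin{theorem}\label{thm:example}
The graph $Q$ is edge-transitive under the group generated by its stable involutions, but it is not norming, even on symmetric kernels.
\end{theorem}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$ and let $\sigma:A_i\to A_j$ be any bijection. Exchanging $b_i$ with $b_j$ and each $a\in A_i$ with $\sigma(a)$ defines a stable involution with halves $A_i\cup\{b_j\}$ and $A_j\cup\{b_i\}$ and mirror $A_k\cup\{b_k\}$. These involutions act transitively on the six edges of the underlying hexagon. Moreover, composing two of them with the same $i$ and $j$ gives any permutation of $A_i$ while fixing $b_1$, $b_2$ and $b_3$. Hence they generate an edge-transitive group.

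Now let $W(x,y)=\langle x,y\rangle$, where $x$ and $y$ are uniform in $\{-1,1\}^d$. The codegree function is
\[
\rho(x,x'):=\EE_y\left[W(x,y)W(x',y)\right]=\langle x,x'\rangle,
\]
so $t_{C_4}(W)=\EE[\rho^2]=d$. Writing $z_i=x_ix_i'$, we have
\[
\rho(x,x')^3=(3d-2)\sum_i z_i+6\sum_{i<j<k}z_iz_jz_k.
\]
The integral operator with this kernel has the eigenvalue $3d-2$ with multiplicity $d$, the eigenvalue $6$ with multiplicity $\binom d3$ and no other non-zero eigenvalues. Therefore
\[
t_Q(W)=\EE\left[\rho(x_1,x_2)^3\rho(x_2,x_3)^3\rho(x_3,x_1)^3\right]=d(3d-2)^3+216\binom d3\leq 63d^4.
\]
Since $Q$ has $18$ edges and contains $C_4$, inequality~\eqref{eq:dom} would require $t_Q(W)\geq d^{9/2}$, which fails for large $d$.
\end{proof}

The example shows both of the issues that we have to address. First, H\"older's inequality over three twins produces $|\rho|^3$ rather than $\rho^3$. This is harmless for non-negative kernels and would not arise for an even number of twins. Second, $Q$ has different cut involutions with the same halves, so a group may move one edge to another even though none of its generators puts them in opposite halves. We will see that twins are the only possible cause of this behaviour.

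\section{Twin-free graphs}\label{sec:roots}

We say that a cut involution is \emph{simple} if its halves induce connected subgraphs. The halves are then the two components left after deleting the mirror, and we denote the halves and mirror of a simple cut involution $r$ by $L_r$, $R_r$ and $F_r$. The aim of this section is to prove the following.

\begin{theorem}\label{thm:twinfree}
Let $H$ be a connected twin-free bipartite graph and let $\RR$ be a set of simple cut involutions of $H$. Suppose that the group $\Gamma$ generated by $\RR$ is edge-transitive and that $\RR$ is closed under conjugation by $\Gamma$. Then $H$ is a reflection graph. Moreover, for a suitable naming of the halves, there are a function $h:V(H)\to\mathbb{R}$ and an edge $e_0$ such that
\begin{enumerate}
\item[(i)] $h(rx)>h(x)$ whenever $r\in\RR$ and $x\in R_r$;
\item[(ii)] every edge other than $e_0$ meets $R_r$ for some $r\in\RR$.
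\end{enumerate}
\end{theorem}

We proceed in three stages. We first attach to each $r\in\RR$ an eigenvector of $H$, which will serve as its root. We then show, working down through the eigenvalues, that $r$ is determined by its halves and acts on the span of the roots as a Euclidean reflection. Lastly, we check that this action is faithful and identify the vertices with cosets. The standard facts (R1)--(R3) about finite reflection groups that we use are stated in Appendix~\ref{sec:groups}.

Throughout the section, $H$, $\RR$ and $\Gamma$ are as in the theorem. If $\RR$ is empty, then $H$ is a single edge and the theorem is trivial, so we assume otherwise. The group $\Gamma$ acts orthogonally on $\mathbb{R}^{V(H)}$ by $(\gamma f)(x)=f(\gamma^{-1}x)$, and this action commutes with the adjacency matrix of $H$. For $r\in\RR$, let $\lambda_r$ be the largest eigenvalue of the connected graph $H[L_r]$. By the Perron--Frobenius theorem, it is simple and has a positive eigenvector. Extend this eigenvector by zero on $F_r$ and by antisymmetry under $r$ on $R_r$, and normalise the result to a unit vector $\alpha_r$, the \emph{root} of $r$. Thus $\alpha_r$ is positive on $L_r$, zero on $F_r$ and negative on $R_r$. Up to sign, it depends only on the halves of $r$. For $\gamma\in\Gamma$, we have $\gamma\alpha_r=\pm\alpha_{\gamma r\gamma^{-1}}$ and $\lambda_{\gamma r\gamma^{-1}}=\lambda_r$.

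\begin{lemma}\label{lem:perron}
The root $\alpha_r$ is an eigenvector of $H$ with eigenvalue $\lambda_r$. Moreover, if $f$ is an eigenvector of $H$ with eigenvalue $\lambda\geq\lambda_r$, then
\begin{equation}\label{eq:reflect}
rf=f-2\langle f,\alpha_r\rangle\alpha_r.
\end{equation}
In particular, $rf=f$ if $\lambda>\lambda_r$.
\end{lemma}

\begin{proof}
The eigenvalue equation for $\alpha_r$ holds on $L_r$ and $R_r$ because no edge joins these sets and $\alpha_r$ vanishes on $F_r$. It holds on $F_r$ because the neighbourhood of a fixed vertex is invariant under $r$, so that the values of $\alpha_r$ on it sum to zero.

The vector $f-rf$ lies in the $\lambda$-eigenspace and is antisymmetric under $r$. It therefore vanishes on $F_r$, and its restriction to $L_r$ is zero or an eigenvector of $H[L_r]$ with eigenvalue $\lambda$. Since $\lambda\geq\lambda_r$, it follows that $f-rf=c\alpha_r$ for some $c$. Taking inner products with $\alpha_r$ gives $c=2\langle f,\alpha_r\rangle$. If $\lambda>\lambda_r$, this is zero by the orthogonality of distinct eigenspaces.
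\end{proof}

For $\mu\in\{\lambda_r:r\in\RR\}$, let $\RR_\mu=\{r\in\RR:\lambda_r\geq\mu\}$ and let $E_\mu$ be the span of the roots of the elements of $\RR_\mu$. This space is invariant under $\Gamma$, and Lemma~\ref{lem:perron} shows that every element of $\RR\setminus\RR_\mu$ acts trivially on it. We say that $\mu$ is \emph{good} if~\eqref{eq:reflect} holds for all $r\in\RR_\mu$ and $f\in E_\mu$. In this case, the image of $\Gamma$ in the orthogonal group of $E_\mu$ is a finite reflection group with root system $\{\pm\alpha_r:r\in\RR_\mu\}$.

Let $\pi(x)$ be the orthogonal projection to $E_\mu$ of the indicator vector of the vertex $x$. Then $\pi(\gamma x)=\gamma\pi(x)$ for $\gamma\in\Gamma$ and $\langle\pi(x),\alpha_r\rangle=\alpha_r(x)$ for $r\in\RR_\mu$. The \emph{fibre} of $x$ is the set of vertices $x'$ on the same side of the bipartition as $x$ with $\pi(x')=\pi(x)$. Since $F_r$ is the zero set of $\alpha_r$, the mirror of each $r\in\RR_\mu$ is a union of fibres. The next lemma is where the absence of twins is used.

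\begin{lemma}\label{lem:rigid}
Suppose that $\mu$ is good and that $\kappa\in\Gamma$ acts trivially on $E_\mu$. If $\kappa$ fixes every vertex of some fibre, then $\kappa$ is the identity.
\end{lemma}

\begin{proof}
Note that $\kappa$ maps each fibre to itself. As $H$ is connected, it is enough to show that if $uv$ is an edge, in either orientation, and $\kappa$ fixes every vertex in the fibre of $u$, then it fixes every vertex $v'$ in the fibre of $v$.

Let $u'$ be any neighbour of $v'$. Since $\Gamma$ is edge-transitive and preserves the two sides, some $\gamma\in\Gamma$ has $\gamma u=u'$ and $\gamma v=v'$. Then $\gamma$ fixes $\pi(v)$. By (R2), there is a product $g$ of elements $r\in\RR_\mu$ with $\alpha_r(v)=0$ such that $g$ and $\gamma$ act in the same way on $E_\mu$. Each of these $r$ fixes every vertex in the fibre of $v$, so $g$ fixes both $v'$ and $\kappa v'$.

The vertex $g^{-1}u'$ lies in the fibre of $u$ and is adjacent to $g^{-1}v'=v'$. It is fixed by $\kappa$, so it is also adjacent to $\kappa v'$. Applying $g$ shows that $u'$ is adjacent to $\kappa v'$. Hence $N(v')\subseteq N(\kappa v')$. These sets have the same size and $H$ is twin-free, so $\kappa v'=v'$.
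\end{proof}

\begin{lemma}\label{lem:good}
Every $\mu\in\{\lambda_r:r\in\RR\}$ is good, and distinct elements of $\RR$ have distinct pairs of halves.
\end{lemma}

\begin{proof}
We treat the values of $\mu$ in decreasing order, assuming inductively that each $r\in\RR$ with $\lambda_r>\mu$ is the only element of $\RR$ with its pair of halves.

To see that $\mu$ is good, it suffices to verify~\eqref{eq:reflect} for $f=\alpha_s$ with $r,s\in\RR_\mu$. If $\lambda_s\geq\lambda_r$, this is Lemma~\ref{lem:perron}. Suppose then that $\lambda_s<\lambda_r$, so that $\alpha_s$ and $\alpha_r$ are orthogonal and we must show that $r\alpha_s=\alpha_s$. By Lemma~\ref{lem:perron}, $s$ fixes $\alpha_r$ and so preserves each half of $r$. Thus $srs$ has the same halves as $r$ and, since $\lambda_r>\mu$, we obtain $srs=r$. Hence $rsr=s$ and $r\alpha_s=\pm\alpha_s$.

If the sign were negative, $r$ would exchange $L_s$ and $R_s$. The connected set $L_s$ would then avoid $F_r$ and so lie in one half of $r$, with $R_s$ lying in the other. This is impossible, because $s$ maps $L_s$ to $R_s$ and preserves each half of $r$. Therefore $\mu$ is good.

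Now suppose that $r,r'\in\RR$ have the same pair of halves and $\lambda_r=\mu$. Then $\lambda_{r'}=\mu$ and $\alpha_{r'}=\pm\alpha_r$, so $rr'$ acts trivially on $E_\mu$. It also fixes every vertex of $F_r$, which is a non-empty union of fibres. By Lemma~\ref{lem:rigid}, $r=r'$, completing the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twinfree}]
Take $\mu$ as small as possible, so that $\RR_\mu=\RR$, and write $\gamma\mapsto\bar\gamma$ for the map from $\Gamma$ onto its image $\Gb$ in the orthogonal group of $E_\mu$. By Lemma~\ref{lem:good}, $\Gb$ is a finite reflection group and this map is injective on $\RR$.

We claim that it is injective on $\Gamma$. Choose $s_1,\dots,s_n\in\RR$ whose images are the simple reflections for some chamber, and let $m_{ij}$ be the order of $\bar s_i\bar s_j$. The element $(s_is_j)^{m_{ij}-1}s_i$ is an alternating product of odd length, so it is conjugate to $s_i$ or $s_j$ and lies in $\RR$. Its image is $\bar s_j$, so it equals $s_j$. That is, $(s_is_j)^{m_{ij}}=1$ in $\Gamma$. By (R3), there is a homomorphism $\theta:\Gb\to\Gamma$ with $\theta(\bar s_i)=s_i$, and this is a right inverse of $\gamma\mapsto\bar\gamma$. For $r\in\RR$, the reflection $\bar r$ is conjugate to some $\bar s_i$. Hence $\theta(\bar r)$ lies in $\RR$ and has image $\bar r$, so $\theta(\bar r)=r$. Thus $\theta$ is surjective, proving the claim, and we may identify $\Gamma$ with $\Gb$.

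By (R2), the stabiliser of $\pi(x)$ is generated by those $r\in\RR$ with $\alpha_r(x)=0$, all of which fix $x$. The vertex $x$ and the vector $\pi(x)$ therefore have the same stabiliser.

Fix an edge $e_0=uv$ and let $z=\pi(u)+\pi(v)$. Choose a chamber whose closure $C$ contains $z$, let $\xi$ be a point of the open chamber and name the halves so that $\langle\alpha_r,\xi\rangle>0$ for all $r\in\RR$. Then $\alpha_r(u)+\alpha_r(v)\geq0$ for each $r$. As no edge joins $L_r$ to $R_r$, the two summands cannot have opposite signs, so both are non-negative. Hence $\pi(u)$ and $\pi(v)$ lie in $C$. By (R2), the stabilisers $\Gamma_1$ of $u$ and $\Gamma_2$ of $v$ are generated by subsets of the simple reflections for $C$. Since $\Gamma$ is edge-transitive, the maps $\gamma u\mapsto\gamma\Gamma_1$ and $\gamma v\mapsto\gamma\Gamma_2$ give an isomorphism from $H$ to the corresponding reflection graph.

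Finally, let $h(x)=\langle\pi(x),\xi\rangle$. Then $h(rx)-h(x)=-2\alpha_r(x)\langle\alpha_r,\xi\rangle$, which gives (i). For (ii), suppose that the edge $\gamma e_0$ avoids every $R_r$. Then $\gamma z\in C$, so $\gamma z=z$ by (R1). By (R2), $\gamma$ is a product of elements $r\in\RR$ with $\alpha_r(u)+\alpha_r(v)=0$. Each of these has $\alpha_r(u)=\alpha_r(v)=0$ and so fixes $u$ and $v$. Therefore $\gamma e_0=e_0$.
\end{proof}

\section{Restoring the twins}\label{sec:Holder}

It remains to restore the twins and prove the required inequalities. Let $\Hb$ be the connected twin-free graph obtained from $H$ by identifying each twin class to a single vertex. We first record how cut involutions pass to this quotient.

\begin{lemma}\label{lem:factors}
Let $\phi$ be a cut involution of a connected bipartite graph $H$ with halves $L$ and $R$, and let $L_1,\dots,L_k$ be the components of $H[L]$. Let $\phi_i$ agree with $\phi$ on $L_i\cup\phi(L_i)$ and fix all other vertices. Then each $\phi_i$ is a simple cut involution and $\phi=\phi_1\cdots\phi_k$. If $|L_i|=1$, then $\phi_i$ exchanges two twins. Otherwise, the halves of $\phi_i$ are unions of twin classes and their images are the halves of a simple cut involution of $\Hb$ induced by $\phi_i$.
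\end{lemma}

\begin{proof}
Every edge leaving $L_i$ or $\phi(L_i)$ ends in the mirror of $\phi$. This implies that $\phi_i$ is an automorphism and gives every assertion except the last. If $|L_i|\geq2$, then each $x\in L_i$ has a neighbour $y\in L_i$. A twin $x'$ of $x$ is also adjacent to $y$, so it lies in $L_i$ or is fixed by $\phi$. In the latter case, $x'$, and hence $x$, would be adjacent to $\phi(y)\in R$, which is impossible. Thus $L_i$ is a union of twin classes, as is $\phi(L_i)$, and the last assertion follows.
\end{proof}

We call the $\phi_i$ the \emph{factors} of $\phi$. Exchanging the names of the two halves of any factor gives another valid choice of halves for $\phi$.

Given a finite set $\WW$ of kernels and a colouring $\chi:E(H)\to\WW$, let
\[
t_H(\chi)=\EE\left[\prod_{uv\in E(H)}\chi(uv)(x_u,x_v)\right].
\]
The main result of this section says that a constant colouring is extremal.

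\begin{theorem}\label{thm:Holder}
Let $H$ be a connected bipartite graph and let $\WW$ be a finite set of kernels. Suppose that either
\begin{enumerate}
\item[(a)] the cut involutions of $H$ generate an edge-transitive group and every kernel in $\WW$ is non-negative, or
\item[(b)] the stable involutions of $H$ generate an edge-transitive group and every twin class has size one or even size.
\end{enumerate}
Then $|t_H(\chi)|\leq\max_{W\in\WW}|t_H(W)|$ for every colouring $\chi:E(H)\to\WW$.
\end{theorem}

Before proving this, we deduce the two theorems from the introduction. Under the hypothesis of either, the side-preserving automorphisms of $H$ are transitive on $A$ and on $B$. Hence all twin classes in $A$ have the same size $a$, all those in $B$ have the same size $b$ and the degrees are constant on each side.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:factors}, the set of all simple cut involutions of $\Hb$ generates an edge-transitive group. This set is closed under conjugation, so $\Hb$ is a reflection graph by Theorem~\ref{thm:twinfree}. The graph $H$ arises from $\Hb$ by blowing up one side by a factor of $a$ and the other by a factor of $b$. Blowing up one side of a reflection graph gives a reflection graph~\cite[Appendix A]{CL21}, so $H$ is a reflection graph.

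That $H$ is weakly norming now follows from~\cite{CL17}, but it can also be seen directly. For $0\leq\theta\leq1$, expanding the product expresses $t_H(\theta W_1+(1-\theta)W_2)$ as a convex combination of the numbers $t_H(\chi)$ with $\chi:E(H)\to\{W_1,W_2\}$. By Theorem~\ref{thm:Holder}(a), the non-negative kernels with $\|W\|_H\leq1$ therefore form a convex set. Since $\|\cdot\|_H$ is homogeneous and is monotone on non-negative kernels, this gives the triangle inequality for $W\mapsto\||W|\|_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
If every twin class has size one or even size, the same expansion and Theorem~\ref{thm:Holder}(b) show that $\{W:\|W\|_H\leq1\}$ is convex, so $H$ is norming.

For the converse, we may assume that $a\geq3$ is odd. Let $D$ be the degree of the vertices in $A$, so that $e(H)=D|A|$, and let $J\cong K_{2,D}$ consist of two twins in $A$ and their neighbours. Define $W(x,y)=y_x$, where $x$ is uniform in $\{1,\dots,N\}$ and $y$ is uniform in $\{-1,1\}^N$. Then $t_J(W)=1/N$, while $t_H(W)$ is the probability that a random map from $A$ to $\{1,\dots,N\}$ takes each value an even number of times on the neighbourhood of each vertex in $B$.

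Under such a map, no value is taken exactly once, and a value taken exactly twice must be taken on a pair of twins. Since $a$ is odd, $A$ cannot be partitioned into pairs of twins, so some value is taken at least three times. The map thus has at most $(|A|-1)/2$ values and $t_H(W)=O(N^{-(|A|+1)/2})$. If $H$ were norming, \eqref{eq:dom} would give $t_H(W)\geq N^{-|A|/2}$, a contradiction for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Holder}]
Call a colouring \emph{extremal} if it maximises $|t_H(\chi)|$. We may assume that the maximum is positive, and we must find a constant extremal colouring.

We begin with the twins. Let $\chi$ be extremal and suppose that $a>1$. For $u\in A$, define
\[
\rho_u(x_B)=\EE_y\prod_{v\in N(u)}\chi(uv)(y,x_v).
\]
List each twin class $K\subseteq A$ as $u(K,1),\dots,u(K,a)$. By H\"older's inequality,
\begin{equation}\label{eq:Holder}
|t_H(\chi)|=\left|\EE\left[\prod_{i=1}^a\prod_K\rho_{u(K,i)}\right]\right|\leq\prod_{i=1}^a\EE\left[\prod_K|\rho_{u(K,i)}|^a\right]^{1/a}.
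\end{equation}
The absolute values on the right may be dropped, since the kernels are non-negative in case (a) and $a$ is even in case (b). The $i$-th expectation is then $t_H(\chi_i)$, where $\chi_i$ gives each edge $uv$ with $u\in K$ the colour that $\chi$ gives to the edge from $u(K,i)$ to $v$. Hence each $\chi_i$ is extremal. Repeating the argument on $B$ if $b>1$, we obtain an extremal colouring which is pulled back from a colouring of $E(\Hb)$.

Next we use the folding argument of~\cite{CL17}. Call a cut involution \emph{admissible} if we are in case (a) or if it is stable. Let $f_L$ and $f_R$ be the foldings onto the two halves of an admissible involution. Once the variables on the mirror are fixed, the integrals over the two halves separate, and the edges inside the mirror contribute a non-negative weight, which is $1$ in case (b). The Cauchy--Schwarz inequality therefore gives
\[
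t_H(\chi)^2\leq t_H(\chi\circ f_L)\,t_H(\chi\circ f_R).
\]
In particular, if $\chi$ is extremal, then so is $\chi\circ f_L$.

Let $\RR$ be the set of simple cut involutions of $\Hb$ induced by factors of admissible involutions of $H$. By Lemma~\ref{lem:factors}, $\RR$ generates a group which is transitive on $E(\Hb)$. Every side-preserving automorphism of $\Hb$ lifts to $H$, and conjugates of admissible involutions are admissible, so $\RR$ is closed under conjugation by this group. Let $h$, $e_0$ and the names of the halves be given by Theorem~\ref{thm:twinfree}.

For each $r\in\RR$, choose an admissible involution with a factor inducing $r$. Choose its halves so that, for every factor inducing an element $s\in\RR$, the preimage of $L_s$ lies in $L$. The folding $f_L$ then induces a homomorphism $f_r$ from $\Hb$ to itself, which acts as $s$ on $R_s$ for each such $s$ and fixes all other vertices. By property (i), $h(f_r(x))\geq h(x)$ for every vertex $x$, with strict inequality if $x\in R_r$.

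Among all compositions $g$ of the maps $f_r$, including the identity, take one which maximises
\[
\sum_{xy\in E(\Hb)}\big(h(g(x))+h(g(y))\big).
\]
If $g(e)\neq e_0$ for some edge $e$, then $g(e)$ meets some $R_r$ by property (ii), and $f_r\circ g$ has a larger sum. Thus $g$ maps every edge to $e_0$.

Finally, let $\bar\chi$ be a colouring of $E(\Hb)$ whose pullback to $H$ is extremal. We have seen that the same is then true of each $\bar\chi\circ f_r$, and so of $\bar\chi\circ g$. Since $\bar\chi\circ g$ is constant, the proof is complete.
\end{proof}

\section{Concluding remarks}

Our results do not complete the classification asked for by Lov\'asz. What remains in the weakly norming case is the converse of Theorem~\ref{thm:main}. By Corollary~\ref{cor:equiv}, to show that every connected weakly norming graph is a reflection graph, it would be enough to show that its cut involutions generate an edge-transitive group. We do not know how to extract even one cut involution from the triangle inequality.

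Although reflection hypergraphs are also weakly norming~\cite{CL17}, Theorem~\ref{thm:main} does not extend to partite hypergraphs. Let $G$ be the toroidal grid $C_6\,\square\,C_6$, which is edge-transitive under its side-preserving automorphisms but is not weakly norming~\cite{KMPW}. Take two disjoint copies of $G$ and add one new vertex to all of their edges, obtaining a $3$-partite $3$-graph. Exchanging the two copies along any side-preserving isomorphism is a cut involution, and these involutions generate an edge-transitive group. However, on functions which do not depend on the variable of the new vertex, the functional defined by this hypergraph agrees with $\|\cdot\|_G$, so the triangle inequality fails. It would be interesting to know which condition should replace the absence of twins in Lemma~\ref{lem:rigid} for hypergraphs.

\appendix
\section{Finite reflection groups}\label{sec:groups}

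Let $\Phi$ be a finite set of unit vectors in a Euclidean space which is invariant under the reflection $s_\alpha$ in $\alpha^\perp$ for every $\alpha\in\Phi$. The group $\Gamma$ generated by these reflections is a finite reflection group with root system $\Phi$. A \emph{chamber} is a component of the complement of the hyperplanes $\alpha^\perp$, and the reflections $s_1,\dots,s_n$ in its walls are the corresponding \emph{simple reflections}. If $\xi$ lies in a chamber, then the closure $C$ of that chamber consists of those $z$ with $\langle z,\alpha\rangle\geq0$ for every $\alpha\in\Phi$ satisfying $\langle\xi,\alpha\rangle>0$. The following facts may be found in~\cite[Sections 1.5, 1.9 and 1.12]{Hum}.

\begin{enumerate}
\item[(R1)] Every orbit of $\Gamma$ meets $C$ in exactly one point.
\item[(R2)] The stabiliser of a point $z$ is generated by the reflections $s_\alpha$ with $\alpha\in\Phi$ and $\langle z,\alpha\rangle=0$. If $z\in C$, it is generated by the simple reflections which fix $z$.
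\item[(R3)] The group $\Gamma$ is generated by $s_1,\dots,s_n$ subject only to the relations $(s_is_j)^{m_{ij}}=1$, where $m_{ij}$ is the order of $s_is_j$. Every $s_\alpha$ with $\alpha\in\Phi$ is conjugate to a simple reflection.
\end{enumerate}

\end{document}
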